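\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}

\title{A converse to the L\'evy--Solovay theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that if $\kappa$ is strongly compact in an inner model $M$ and every $\kappa$-complete ultrafilter of $M$ generates an ultrafilter in $V$, then $V$ is a generic extension of $M$ by a forcing of size less than $\kappa$. This follows from a dichotomy for arbitrary outer models which characterizes strong compactness. We also prove a conjecture of Benhamou and Goldberg on the discrete Magidor product, with $2^{2^\kappa}$ extensions in place of uncountably many.
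\end{abstract}
\maketitle

\section{Introduction}
L\'evy and Solovay \cite{LS} showed that after a forcing of size less than a measurable cardinal $\kappa$, every $\kappa$-complete ultrafilter of the ground model generates an ultrafilter. Much later work has sought the same control over ultrafilters for forcings that are not small. Friedman and Magidor \cite{FM} controlled the extensions of a normal measure. Kaplan \cite[\S4]{Kaplan} found forcings over $L[U]$ which act cofinally below the measurable cardinal and after which every countably complete ground model ultrafilter still generates an ultrafilter. Benhamou and Goldberg \cite[Theorem 1.5]{BG} showed that after a discrete Magidor product of Prikry forcings, a finite iterated sum of normal measures has only countably many countably complete extensions. Their analysis separates the Ultrapower Axiom from its weak form. They conjectured \cite[\S7]{BG} that if $\kappa$ is strongly compact, then after the same forcing some $\kappa$-complete ultrafilter on $\kappa$ has uncountably many extensions.

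We show that at a strongly compact cardinal, \emph{only} small forcing keeps all the ground model ultrafilters under control. Below, $M$ is an arbitrary inner model of ZFC. It is not assumed that $V$ is obtained from $M$ by set forcing, or even by class forcing.

\begin{theorem}\label{thm:converse}
Suppose $\kappa$ is strongly compact in $M$. The following are equivalent:
\begin{enumerate}
\item $V$ is a generic extension of $M$ by a forcing of size less than $\kappa$.
\item Every $\kappa$-complete ultrafilter of $M$ generates an ultrafilter in $V$.
\item For arbitrarily large $\lambda$, some fine $\kappa$-complete ultrafilter of $M$ on $P_\kappa(\lambda)^M$ generates an ultrafilter in $V$.
\end{enumerate}
\end{theorem}

Kaplan's example shows that measurability is not enough for this.

The theorem rests on a dichotomy. Call an ultrafilter $U$ of $M$ on a set $X$ \emph{$\lambda$-universal} if there is a function $f:X\to\lambda$ in $V$ such that
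\[f[E]=\lambda\quad\text{for every }E\in U.\]
Every ultrafilter of $V$ on $\lambda$ is then the projection under $f$ of an extension of $U$.

\begin{theorem}\label{thm:dichotomy}
Suppose $\kappa$ is strongly compact in $M$. Exactly one of the following holds:
\begin{enumerate}
\item[(I)] $V$ is a generic extension of $M$ by a $\nu$-cc forcing, for some $\nu<\kappa$.
\item[(II)] For every sufficiently large $\lambda$ such that $\lambda^{<\kappa}=\lambda$ in $M$, some $\kappa$-complete ultrafilter of $M$ on $\lambda$ is $\lambda$-universal.
\end{enumerate}
\end{theorem}

The ultrafilters in (II) are constructed in $M$ without reference to $V$, and the same ones serve for all outer models. The hypothesis is optimal: if the dichotomy holds at a regular uncountable $\kappa$ for the extension by $\Col(\omega,\kappa)$, then $\kappa$ is strongly compact in $M$ (Theorem \ref{thm:optimal}).

When the ground model ultrafilters survive, there is nothing between the L\'evy--Solovay situation and the largest possible number of extensions.

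\begin{theorem}\label{thm:count}
Suppose $\kappa$ is strongly compact in $M$, and every $\kappa$-complete ultrafilter of $M$ extends to a $\kappa$-complete ultrafilter of $V$. Suppose $V$ is not a generic extension of $M$ by a forcing of size less than $\kappa$. Then for every sufficiently large $\lambda$ such that $\lambda^{<\kappa}=\lambda$ in $M$, there is a $\kappa$-complete ultrafilter $U$ of $M$ on $\lambda$ such that in $V$:
\begin{enumerate}
\item Every $\kappa$-complete ultrafilter on $\lambda$ is Rudin--Keisler below a $\kappa$-complete extension of $U$.
\item $U$ has $2^{2^{|\lambda|}}$ many $\kappa$-complete extensions.
\end{enumerate}
\end{theorem}

For the discrete Magidor product one can take $\lambda=\kappa$. This proves the conjecture of Benhamou and Goldberg, and answers the second part of \cite[Question 7.1]{BG} negatively.

\begin{theorem}\label{thm:magidor}
Suppose $\kappa$ is strongly compact in $M$, and $G$ is $M$-generic for a discrete Magidor product on an unbounded subset of $\kappa$. Then some $\kappa$-complete ultrafilter $U$ of $M$ on $\kappa$ has $2^{2^\kappa}$ many $\kappa$-complete extensions in $M[G]$. Every $\kappa$-complete ultrafilter of $M[G]$ on $\kappa$ is Rudin--Keisler below one of them.
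\end{theorem}

Several earlier results are close to ours. Bartoszy\'nski, Goldstern, Judah and Shelah constructed an ultrafilter on $\omega$ that generates an ultrafilter in no extension with a new real; see \cite[Theorem 6.2.2]{BJ}. The construction in Section \ref{sec:test} is in the spirit of theirs and of Hausdorff's independent families. Genericity will come from Bukovsk\'y's theorem \cite{Buk}. Goldberg \cite{Gol} used a strongly compact cardinal to prove that the inner model $\kappa$-HOD is a ground. He also characterized, in terms of restrictions and extensions of ultrafilters, the inner models with Hamkins's $\kappa$-approximation and cover properties \cite{Ham}. Such models need not be grounds. Our results count extensions, but do not describe them explicitly as \cite{BG} does for sums of normal measures.

The sections are arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and collects facts about chain conditions.
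\item Section \ref{sec:escape} shows that Bukovsk\'y's covering condition can be checked modulo fine ultrafilters.
\item Section \ref{sec:test} constructs the universal ultrafilters and proves Theorem \ref{thm:dichotomy}.
\item Section \ref{sec:app} derives the remaining theorems.
\item Section \ref{sec:problems} lists some questions.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Ultrafilters of an inner model}
\begin{notation}
Throughout, $M$ is a transitive model of ZFC containing the ordinals, and $V$ satisfies ZFC in the language with a predicate for $M$. Except in Section \ref{sub:optimal}, $\kappa$ is strongly compact in $M$. That is, in $M$, $\kappa$ is regular and uncountable, and every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. In particular $\kappa$ is inaccessible in $M$.
\end{notation}

An \emph{$M$-measure} is a set $U\in M$ which in $M$ is a $\kappa$-complete ultrafilter. It \emph{generates an ultrafilter} if every subset of its underlying set in $V$ contains or is disjoint from a member of $U$. A filter of $V$ is $\kappa$-complete if it is closed under intersections of sequences of length less than $\kappa$. We write $p_*(U)$ for the projection $\{A: p^{-1}[A]\in U\}$, computed in $M$ when $U$ is an $M$-measure and $p\in M$.

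The set $P_\kappa(\lambda)$ is always computed in $M$. A cardinal $\lambda\geq\kappa$ of $M$ is \emph{suitable} if $\lambda^{<\kappa}=\lambda$ in $M$. There are arbitrarily large suitable cardinals, and $\kappa$ is one of them. The next lemma is standard.

\begin{lemma}\label{lem:project}
Let $U$ be an $M$-measure and let $\theta\geq\kappa$ be at least $|U|^M$. For every fine $M$-measure $D$ on $P_\kappa(\theta)$ there is $p\in M$ with $p_*(D)=U$.
\end{lemma}
\begin{proof}
In $M$, enumerate $U$ as $\langle E_\xi:\xi<\theta\rangle$ and choose $p(\sigma)\in\bigcap_{\xi\in\sigma}E_\xi$. By fineness, $U\subseteq p_*(D)$.
\end{proof}

We say that $M$ has the \emph{cover property} if the range of every sequence of elements of $M$ of length less than $\kappa$ is contained in some $\tau\in M$ with $|\tau|^M<\kappa$.

\begin{lemma}\label{lem:complete}
If $M$ has the cover property, then every $M$-measure $U$ generates a $\kappa$-complete filter in $V$.
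\end{lemma}
\begin{proof}
If $\tau$ covers a given sequence of members of $U$, then $\bigcap(\tau\cap U)$ belongs to $U$ and is contained in each of them.
\end{proof}

\subsection{Slaloms and chain conditions}
\begin{definition}
Let $\gamma$ be an infinite cardinal of $M$ and let $Y\in M$. A \emph{$\gamma$-slalom} on $Y$ is a function $F\in M$ assigning to each $y\in Y$ a set of ordinals with $|F(y)|^M\leq\gamma$. A slalom is \emph{narrow} if it is a $\gamma$-slalom for some $\gamma<\kappa$. It \emph{captures} a function $t\in V$ \emph{on} $B\subseteq Y$ if $t(y)\in F(y)$ for all $y\in B$. When $B=Y$ we simply say that it captures $t$.
\end{definition}

If a $\gamma$-slalom captures $t:Y\to\mu$ on $B$, then there is a sequence $\langle g_i:i<\gamma\rangle\in M$ of functions from $Y$ to $\mu$ such that $t(y)\in\{g_i(y):i<\gamma\}$ for all $y\in B$. We will often use slaloms in this form.

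\begin{theorem}[Bukovsk\'y \cite{Buk}; see also \cite{FFS}]\label{thm:buk}
Let $\nu$ be a regular uncountable cardinal of $V$. The following are equivalent:
\begin{enumerate}
\item $V$ is a generic extension of $M$ by a forcing that is $\nu$-cc in $M$.
\item For every function $t$ from an ordinal into the ordinals, there is a function $F\in M$ such that $t(y)\in F(y)$ and $|F(y)|^M<\nu$ for all $y\in\dom(t)$.
\end{enumerate}
\end{theorem}

A forcing with a small chain condition can be large; an example is the forcing adding $\kappa$ Cohen reals. The following lemma, which uses Kurepa's argument on branches through thin trees, shows that such examples must destroy the inaccessibility of $\kappa$.

\begin{lemma}\label{lem:small}
Suppose $V$ is a $\nu$-cc generic extension of $M$ for some $\nu<\kappa$, and $\kappa$ is a strong limit cardinal in $V$. Then $V$ is a generic extension of $M$ by a forcing of size less than $\kappa$.
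\end{lemma}
\begin{proof}
We may assume that $\nu$ is regular and uncountable in $M$, hence in $V$. Write $V=M[G]$, where $G$ is generic for a $\nu$-cc complete Boolean algebra $\mathbb B$. Let $\mu=(2^\nu)^V<\kappa$, and choose $a\subseteq\mu\times\nu$ whose sections enumerate $P(\nu)^V$. Fix a name $\dot a$ for $a$, and let $\mathbb A$ be the complete subalgebra of $\mathbb B$ generated by the values $\|\check x\in\dot a\|$ for $x\in\mu\times\nu$. By the chain condition, $|\mathbb A|\leq\mu^{<\nu}<\kappa$ in $M$. Let $N=M[G\cap\mathbb A]$. It suffices to show that every set of ordinals belongs to $N$.

Since $a\in N$, every subset of $\nu\times\nu$ is in $N$. The range of any $\nu$-sequence of ordinals is contained in a set in $M$ of size $\nu$ there. It follows that $N$ is closed under $\nu$-sequences.

Suppose $A\subseteq\rho$ is not in $N$, with $\rho$ least possible. Then $A\cap\alpha\in N$ for all $\alpha<\rho$, so $\rho$ is a limit ordinal of cofinality greater than $\nu$. Apply the chain condition to $\alpha\mapsto A\cap\alpha$, coding the values by ordinals in $N$. We obtain $F\in N$ such that for all $\alpha<\rho$,
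\[A\cap\alpha\in F(\alpha)\subseteq P(\alpha)\quad\text{and}\quad|F(\alpha)|<\nu.\]
If $\alpha<\rho$ has cofinality $\nu$, there is $\beta<\alpha$ such that distinct members of $F(\alpha)$ have distinct intersections with $\beta$. By Fodor's lemma, applied in $V$ along a club in $\rho$ of order type $\operatorname{cf}(\rho)$, a single $\beta<\rho$ works for unboundedly many $\alpha$. Hence the set
\[S=\{\alpha\in(\beta,\rho):\text{exactly one }x\in F(\alpha)\text{ has }x\cap\beta=A\cap\beta\}\]
is unbounded in $\rho$. It belongs to $N$, and for $\alpha\in S$ the unique such $x$ is $A\cap\alpha$. Therefore $A\in N$, a contradiction.
\end{proof}

\section{Functions that escape an ultrafilter}\label{sec:escape}
Bukovsk\'y's condition asks for each function to be captured everywhere. In this section we show that it is enough to capture functions almost everywhere with respect to fine measures. This is not a direct application of compactness in $M$, because the family of sets on which a given function can be captured need not belong to $M$.

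\begin{definition}
Let $D$ be an $M$-measure on $Y$. A function $t:Y\to\mathrm{Ord}$ in $V$ \emph{escapes} $D$ if no narrow slalom captures $t$ on a set in $D$.

A suitable cardinal $\lambda$ is \emph{tame} if there is a fine $M$-measure $D$ on $P_\kappa(\lambda)$ such that no function $t:P_\kappa(\lambda)\to\lambda$ in $V$ escapes $D$.
\end{definition}

\begin{lemma}\label{lem:push}
Suppose $p:Y\to Z$ and $B\subseteq Y$ belong to $M$, and $t:Z\to\mathrm{Ord}$ belongs to $V$. If a narrow slalom captures $t\circ p$ on $B$, then a narrow slalom captures $t$ on $p[B]$. In particular, if $D$ is an $M$-measure on $Y$ and $t$ escapes $p_*(D)$, then $t\circ p$ escapes $D$.
\end{lemma}
\begin{proof}
Let $F$ capture $t\circ p$ on $B$. In $M$, choose $y_z\in B$ with $p(y_z)=z$ for each $z\in p[B]$. Put $F'(z)=F(y_z)$ for $z\in p[B]$, and $F'(z)=\emptyset$ otherwise. Then $F'$ captures $t$ on $p[B]$. For the last assertion, note that $B\in D$ implies $p[B]\in p_*(D)$.
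\end{proof}

\begin{lemma}\label{lem:cover}
If there are arbitrarily large tame cardinals, then $M$ has the cover property.
\end{lemma}
\begin{proof}
Every set in $M$ injects, in $M$, into a tame cardinal. So let $\lambda$ be tame, as witnessed by $D$, and let $e:\gamma\to\lambda$ with $\gamma<\kappa$. Suppose that no $\sigma\in P_\kappa(\lambda)$ contains the range of $e$. Define
\[i(\sigma)=\min\{i<\gamma:e(i)\notin\sigma\},\qquad t(\sigma)=e(i(\sigma)).\]
Some narrow slalom $F$ captures $t$ on a set $B\in D$, and we may assume $F(\sigma)\subseteq\lambda$ for all $\sigma$. In $M$, use the regularity of $\kappa$ and the fineness and completeness of $D$ to choose $\sigma_\eta\in B$ for $\eta<\kappa$ such that
\[\bigcup_{\xi<\eta}\big(\sigma_\xi\cup F(\sigma_\xi)\big)\subseteq\sigma_\eta.\]
If $\xi<\eta$, then $e(i)\in\sigma_\eta$ for all $i\leq i(\sigma_\xi)$, so $i(\sigma_\xi)<i(\sigma_\eta)$. This gives an order preserving map from $\kappa$ into $\gamma$, which is impossible.
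\end{proof}

\begin{theorem}\label{thm:tame}
If there are arbitrarily large tame cardinals, then $V$ is a $\nu$-cc generic extension of $M$ for some $\nu<\kappa$.
\end{theorem}
\begin{proof}
We first show that for every ordinal $\mu$, every $t:\mu\to\mu$ in $V$ is captured by a narrow slalom. Suppose $t$ is a counterexample. Choose a tame $\lambda\geq\mu$ large enough that $M$ has an enumeration $\langle F_\xi:\xi<\lambda\rangle$ of all narrow slaloms on $\mu$ whose values are subsets of $\mu$. Let $D$ witness that $\lambda$ is tame.

For $\sigma\in P_\kappa(\lambda)$, the function $y\mapsto\bigcup_{\xi\in\sigma}F_\xi(y)$ is a narrow slalom, since $\kappa$ is regular in $M$. It does not capture $t$. So there is a function $y:P_\kappa(\lambda)\to\mu$ in $V$ such that
\begin{equation}\label{eq:miss}
t(y(\sigma))\notin F_\xi(y(\sigma))\quad\text{for all }\sigma\in P_\kappa(\lambda)\text{ and all }\xi\in\sigma.
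\end{equation}

We use tameness twice. First, $y$ does not escape $D$. Hence there are $B\in D$, $\gamma<\kappa$, and a sequence $\langle y_i:i<\gamma\rangle\in M$ of functions from $P_\kappa(\lambda)$ to $\mu$ such that
\[y(\sigma)\in\{y_i(\sigma):i<\gamma\}\quad\text{for all }\sigma\in B.\]
Second, for each $i<\gamma$ the function $t\circ y_i$ does not escape $D$. Since $y_i\in M$, Lemma \ref{lem:push} gives $B_i\in D$ and $\xi_i<\lambda$ such that $F_{\xi_i}$ captures $t$ on $y_i[B_i]$.

The sequence $\langle (B_i,\xi_i):i<\gamma\rangle$ need not belong to $M$. However, $D$ generates a $\kappa$-complete filter in $V$ by Lemmas \ref{lem:cover} and \ref{lem:complete}. So there is $\sigma\in B\cap\bigcap_{i<\gamma}B_i$ with $\xi_i\in\sigma$ for all $i<\gamma$. Choose $i$ with $y(\sigma)=y_i(\sigma)$. Then $y(\sigma)\in y_i[B_i]$, so $t(y(\sigma))\in F_{\xi_i}(y(\sigma))$. This contradicts \eqref{eq:miss}.

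Next, a single infinite $M$-cardinal $\gamma<\kappa$ works for all functions. Otherwise there are an ordinal $\mu$ and, for each such $\gamma$, a function $t_\gamma:\mu\to\mu$ captured by no $\gamma$-slalom. Combine them into one function $(\gamma,y)\mapsto t_\gamma(y)$. After identifying its domain with an ordinal in $M$, we see that it is captured by a $\gamma_0$-slalom for some $\gamma_0<\kappa$. Then so is $t_{\gamma_0}$, a contradiction.

Fix such a $\gamma$ and let $\nu=(\gamma^+)^M<\kappa$. The range of a function from an ordinal below $\nu$ into $\nu$ is contained in a set in $M$ of size at most $\gamma$ there. Thus $\nu$ is regular in $V$, and Theorem \ref{thm:buk} applies.
\end{proof}

\section{Test measures}\label{sec:test}
We now construct ultrafilters that convert any escaping function into a witness of universality. The points carry a partial function $c$, and the ultrafilter is chosen so that each large set restricts only a few of the values of $c$. An escaping function then locates a coordinate at which $c$ is unrestricted.

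\subsection{The construction}
In this subsection we work in $M$. Fix a suitable $\lambda$. Let $C_\lambda$ be the set of partial functions from $\lambda$ to $\lambda$ of size less than $\kappa$, and let
\[I_\lambda=P_\kappa(\lambda)\times C_\lambda.\]
Then $|I_\lambda|=\lambda$. For $E\subseteq I_\lambda$ and $\sigma\in P_\kappa(\lambda)$, let $N_E(\sigma)$ be the set of $\xi<\lambda$ such that
\[\{c(\xi):(\sigma,c)\in E\text{ and }\xi\in\dom(c)\}\neq\lambda.\]

\begin{definition}
A \emph{test measure for $\lambda$} is a $\kappa$-complete ultrafilter $U$ on $I_\lambda$ for which there is a fine $\kappa$-complete ultrafilter $D$ on $P_\kappa(\lambda)$ with the following property: for every $E\in U$ there is $\gamma<\kappa$ such that
\[\{\sigma:|N_E(\sigma)|\leq\gamma\}\in D.\]
\end{definition}

\begin{proposition}\label{prop:exist}
There is a test measure for every suitable $\lambda$.
\end{proposition}
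\begin{proof}
Fix a fine $\kappa$-complete ultrafilter $D$ on $P_\kappa(\lambda)$. Call $E\subseteq I_\lambda$ \emph{thin} if $\{\sigma:|N_E(\sigma)|>\gamma\}\in D$ for every $\gamma<\kappa$.

We claim that $I_\lambda$ is not the union of fewer than $\kappa$ thin sets. Let $\gamma<\kappa$ be an infinite cardinal and let $E_i$ be thin for $i<\gamma$. By $\kappa$-completeness there is $\sigma$ such that $|N_{E_i}(\sigma)|>\gamma$ for all $i<\gamma$. Recursively choose distinct ordinals $\xi_i\in N_{E_i}(\sigma)$. For each $i$, choose $\alpha_i<\lambda$ such that no $(\sigma,c)\in E_i$ satisfies $c(\xi_i)=\alpha_i$. Then $c=\{(\xi_i,\alpha_i):i<\gamma\}$ belongs to $C_\lambda$, and $(\sigma,c)$ lies in none of the $E_i$.

The complements of the thin sets therefore generate a proper $\kappa$-complete filter. By strong compactness it extends to a $\kappa$-complete ultrafilter $U$. No member of $U$ is thin, so $U$ is a test measure.
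\end{proof}

\subsection{The dichotomy}
We return to $V$.

\begin{proposition}\label{prop:universal}
If $\lambda$ is suitable and not tame, then every test measure for $\lambda$ is $\lambda$-universal.
\end{proposition}
\begin{proof}
Let $U$ be a test measure, as witnessed by $D$. Since $\lambda$ is not tame, some $t:P_\kappa(\lambda)\to\lambda$ escapes $D$. Define $f:I_\lambda\to\lambda$ by
\[f(\sigma,c)=\begin{cases}c(t(\sigma))&\text{if }t(\sigma)\in\dom(c),\\0&\text{otherwise.}\end{cases}\]
Let $E\in U$. There is $B\in D$ on which $N_E$ agrees with a narrow slalom. As $t$ escapes $D$, there is $\sigma\in B$ with $t(\sigma)\notin N_E(\sigma)$. By the definition of $N_E$, for every $\alpha<\lambda$ there is $c$ such that $(\sigma,c)\in E$ and $c(t(\sigma))=\alpha$. Thus $f[E]=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
If (I) fails, then the tame cardinals are bounded by Theorem \ref{thm:tame}. So (II) follows from Propositions \ref{prop:exist} and \ref{prop:universal}, after identifying $I_\lambda$ with $\lambda$ in $M$.

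Suppose (I) holds, with $\nu$ infinite. Let $\lambda$ be suitable, let $U$ be an $M$-measure on $\lambda$, and let $f:\lambda\to\lambda$ be in $V$. There is $\langle g_i:i<\nu\rangle\in M$ with $f(x)\in\{g_i(x):i<\nu\}$ for all $x$. For each $i$ there is at most one $\alpha$ such that $g_i^{-1}\{\alpha\}\in U$. Working in $M$, choose $\alpha<\lambda$ different from all of these. Then
\[E=\{x:g_i(x)\neq\alpha\text{ for all }i<\nu\}\]
belongs to $U$, and $\alpha\notin f[E]$. Hence (II) fails.
\end{proof}

Universality passes upwards in the Rudin--Keisler order. It therefore holds for familiar ultrafilters too, including supercompactness measures.

\begin{corollary}
Suppose \textnormal{(I)} fails. For every $\lambda\geq\kappa$ and all sufficiently large $\theta$, every fine $M$-measure on $P_\kappa(\theta)$ is $\lambda$-universal.
\end{corollary}
\begin{proof}
By (II) there is a $\lambda'$-universal $M$-measure $U$ for some $\lambda'\geq\lambda$. Composing with a surjection onto $\lambda$, we obtain a function $f$ witnessing that $U$ is $\lambda$-universal. If $\theta$ is large and $D$ is a fine $M$-measure on $P_\kappa(\theta)$, Lemma \ref{lem:project} gives $p\in M$ with $p[B]\in U$ for all $B\in D$. Then $f\circ p$ witnesses that $D$ is $\lambda$-universal.
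\end{proof}

\section{Applications}\label{sec:app}
\subsection{Small forcing}
\begin{proof}[Proof of Theorem \ref{thm:converse}]
The implication from (1) to (2) is the L\'evy--Solovay theorem, and (2) clearly implies (3).

Assume (3), and let $U$ be an $M$-measure on $X$. By Lemma \ref{lem:project}, $U=p_*(D)$ for some $p\in M$ and some $M$-measure $D$ that generates an ultrafilter. Given $A\subseteq X$ in $V$, take $B\in D$ contained in or disjoint from $p^{-1}[A]$. Then $p[B]\in U$ is contained in or disjoint from $A$. So (2) holds.

Finally assume (2). If $f$ witnessed that some $M$-measure $U$ is $\lambda$-universal, with $\lambda\geq\kappa$, then both $f^{-1}\{0\}$ and its complement would meet every member of $U$. So (II) fails, and by Theorem \ref{thm:dichotomy}, $V$ is a $\nu$-cc generic extension of $M$ for some $\nu<\kappa$. In particular $M$ has the cover property. By (2) and Lemma \ref{lem:complete}, a nonprincipal $M$-measure on $\kappa$ generates a $\kappa$-complete ultrafilter in $V$. Thus $\kappa$ is measurable in $V$, and so is a strong limit cardinal. Lemma \ref{lem:small} now gives (1).
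\end{proof}

\begin{corollary}
Suppose $M$ has a proper class of strongly compact cardinals. Then $V$ is a set generic extension of $M$ if and only if there is $\delta$ such that every $\delta$-complete ultrafilter of $M$ generates an ultrafilter in $V$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:converse} to a strongly compact cardinal of $M$ above the size of the forcing, or above $\delta$.
\end{proof}

\subsection{The number of extensions}
\begin{lemma}\label{lem:extend}
Suppose every $M$-measure extends to a $\kappa$-complete ultrafilter of $V$. Then $\kappa$ is strongly compact in $V$. If moreover $\lambda$ is suitable and $U$ is a $\lambda$-universal $M$-measure on $\lambda$, then $U$ satisfies conclusions \textnormal{(1)} and \textnormal{(2)} of Theorem \ref{thm:count}.
\end{lemma}
\begin{proof}
Extending a nonprincipal $M$-measure on $\kappa$ shows that $\kappa$ is measurable in $V$. For every $\theta\geq\kappa$, a fine $M$-measure on $P_\kappa(\theta)$ extends to a fine $\kappa$-complete ultrafilter of $V$. Hence $\kappa$ is strongly compact in $V$. By fineness and $\kappa$-completeness, every subset of $\theta$ of size less than $\kappa$ is contained in a member of $P_\kappa(\theta)$. So $M$ has the cover property.

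Let $f$ witness that $U$ is $\lambda$-universal, and let $R$ be a $\kappa$-complete ultrafilter of $V$ on $\lambda$. The sets
\[E\cap f^{-1}[A]\qquad(E\in U,\ A\in R)\]
are nonempty because $f[E]=\lambda$. By Lemma \ref{lem:complete} they generate a $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter $W$. Then $U\subseteq W$ and $f_*(W)=R$, which proves (1).

Distinct ultrafilters $R$ give distinct extensions $W$. For (2) it therefore suffices to find $2^{2^{|\lambda|}}$ many $\kappa$-complete ultrafilters on $\lambda$, and we recall Hausdorff's argument. Work in $V$. The cover property and the inaccessibility of $\kappa$ give $|\lambda|^{<\kappa}=|\lambda|$. So the set of pairs $(s,e)$ with $s\in[\lambda]^{<\kappa}$ and $e\subseteq P(s)$ has size $|\lambda|$. For $X\subseteq\lambda$, let $Z_X=\{(s,e):X\cap s\in e\}$. Any family of fewer than $\kappa$ distinct subsets of $\lambda$ has distinct traces on some $s$. Hence, for each $\mathcal X\subseteq P(\lambda)$, the sets $Z_X$ for $X\in\mathcal X$ and the complements of $Z_X$ for $X\notin\mathcal X$ generate a proper $\kappa$-complete filter. These filters extend to pairwise distinct $\kappa$-complete ultrafilters.
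\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:extend}, $\kappa$ is a strong limit cardinal in $V$. So (I) fails by Lemma \ref{lem:small}. Hence (II) holds, and Lemma \ref{lem:extend} applies to the ultrafilters it provides.
\end{proof}

In particular, the conditions of Theorem \ref{thm:converse} are also equivalent to the statement that every $M$-measure has exactly one $\kappa$-complete extension in $V$.

\subsection{The discrete Magidor product}
We recall the setting of \cite{BG}. In $M$, let $\Delta$ be an unbounded set of measurable cardinals below $\kappa$ containing none of its limit points. For $\delta\in\Delta$, let $U_\delta$ be a normal measure on $\delta$ of Mitchell order $0$. A condition in the \emph{discrete Magidor product} is a sequence $\langle(s_\delta,A_\delta):\delta\in\Delta\rangle$ of conditions in the Prikry forcings for the measures $U_\delta$, in which only finitely many stems $s_\delta$ are nonempty. The order is coordinatewise.

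Let $G$ be $M$-generic and take $V=M[G]$. We need one fact from \cite[\S3.1]{BG}, where it is credited to Magidor and Mitchell: every $M$-measure $W$ extends to a $\kappa$-complete ultrafilter $W^*$ of $M[G]$, its canonical extension.

\begin{proof}[Proof of Theorem \ref{thm:magidor}]
For $\delta\in\Delta$, let $t(\delta)$ be the first point of the Prikry sequence added to $\delta$. Let $F$ be a $\gamma$-slalom on $\Delta$, with $\gamma<\kappa$. Any condition can be strengthened by replacing $A_\delta$ with $A_\delta\setminus F(\delta)$ whenever $\delta>\gamma$ and $s_\delta=\emptyset$. The resulting condition forces $t(\delta)\notin F(\delta)$ for all such $\delta$. By genericity, $\{\delta:t(\delta)\in F(\delta)\}$ is bounded in $\kappa$. Thus $t$ escapes every $M$-measure on $\Delta$ that contains no bounded set.

Define $p:P_\kappa(\kappa)\to\Delta$ by $p(\sigma)=\min(\Delta\setminus\sup\sigma)$. If $D$ is a fine $M$-measure on $P_\kappa(\kappa)$, then $p_*(D)$ contains no bounded set, so $t\circ p$ escapes $D$ by Lemma \ref{lem:push}. Therefore $\kappa$ is not tame. By Propositions \ref{prop:exist} and \ref{prop:universal}, there is a $\kappa$-universal $M$-measure on $\kappa$. The canonical extensions verify the hypothesis of Lemma \ref{lem:extend}, and that lemma completes the proof.
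\end{proof}

\subsection{Strong compactness is necessary}\label{sub:optimal}
We use Ketonen's theorem \cite{Ket}: a regular uncountable cardinal $\kappa$ is strongly compact if and only if every regular $\rho\geq\kappa$ carries a uniform $\kappa$-complete ultrafilter.

\begin{theorem}\label{thm:optimal}
Let $\kappa$ be regular and uncountable in $M$, and let $G$ be $M$-generic for $\Col(\omega,\kappa)$. The following are equivalent:
\begin{enumerate}
\item $\kappa$ is strongly compact in $M$.
\item For arbitrarily large cardinals $\lambda$ of $M$, some $\kappa$-complete ultrafilter of $M$ is $\lambda$-universal in $M[G]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\kappa$ is countable in $M[G]$, alternative (I) fails. So (1) implies (2) by Theorem \ref{thm:dichotomy}.

Conversely, let $\lambda>\kappa$ be a cardinal of $M$, and let $f$ witness that the $\kappa$-complete ultrafilter $U\in M$ is $\lambda$-universal. The forcing has size $\kappa$, so there is $\langle g_i:i<\kappa\rangle\in M$ with $f(x)\in\{g_i(x):i<\kappa\}$ for all $x$. For each $\alpha<\lambda$, the set
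\[E_\alpha=\{x:g_i(x)=\alpha\text{ for some }i<\kappa\}\]
belongs to $U$, since $f$ omits the value $\alpha$ on its complement.

Now work in $M$. If $\rho$ is regular and $\kappa<\rho\leq\lambda$, put
\[h(x)=\sup\big(\{g_i(x):i<\kappa\}\cap\rho\big)<\rho.\]
For $\alpha<\rho$ we have $h\geq\alpha$ on $E_\alpha$. Hence $h_*(U)$ is a uniform $\kappa$-complete ultrafilter on $\rho$.

It remains to treat $\rho=\kappa$. If $U$ were $\kappa^+$-complete, then for every $\alpha<\lambda$ some $g_i$ would take the constant value $\alpha$ on a set in $U$. This would give an injection of $\lambda$ into $\kappa$. So there is a partition of the underlying set into $\kappa$ pieces, none of them in $U$, and it projects $U$ onto a uniform $\kappa$-complete ultrafilter on $\kappa$. As $\lambda$ can be taken arbitrarily large, Ketonen's theorem gives (1).
\end{proof}

\section{Problems}\label{sec:problems}
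Theorem \ref{thm:optimal} shows that the dichotomy needs strong compactness. We do not know whether Theorem \ref{thm:converse} does.

\begin{question}
Suppose $\kappa$ is measurable, and every generic extension in which all $\kappa$-complete ground model ultrafilters generate ultrafilters is an extension by a forcing of size less than $\kappa$. Must $\kappa$ be strongly compact?
\end{question}

\begin{question}
In Theorem \ref{thm:count}, suppose that $V$ is an extension of $M$ by a forcing of size $\kappa$. Can one always take $\lambda=\kappa$?
\end{question}

\begin{question}
Is there an analogue of Theorem \ref{thm:converse} for countably complete ultrafilters and an $\omega_1$-strongly compact cardinal?
\end{question}

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set theory: On the structure of the real line}, A K Peters, 1995.
\bibitem{BG} T. Benhamou and G. Goldberg, \emph{Applications of the Magidor iteration to ultrafilter theory}, arXiv preprint, 2024.
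\bibitem{Buk} L. Bukovsk\'y, \emph{Characterization of generic extensions of models of set theory}, Fund. Math. \textbf{83} (1973), 35--46.
\bibitem{FFS} S. D. Friedman, S. Fuchino, and H. Sakai, \emph{On the set-generic multiverse}, arXiv:1607.01625.
\bibitem{FM} S. D. Friedman and M. Magidor, \emph{The number of normal measures}, J. Symbolic Logic \textbf{74} (2009), 1069--1080.
\bibitem{Gol} G. Goldberg, \emph{Some combinatorial properties of Ultimate $L$ and $V$}, arXiv:2007.04812.
\bibitem{Ham} J. D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. \textbf{180} (2003), 257--277.
\bibitem{Kaplan} E. Kaplan, \emph{Preserving abstract comparison principles by forcing over canonical inner models}, arXiv:2609.06803.
\bibitem{Ket} J. Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic \textbf{5} (1972), 47--76.
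\bibitem{LS} A. L\'evy and R. M. Solovay, \emph{Measurable cardinals and the continuum hypothesis}, Israel J. Math. \textbf{5} (1967), 234--248.
\end{thebibliography}
\end{document}
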